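\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Groups of Lie type as expanders]{An elementary proof that finite simple groups of Lie type are expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a set $A$ of vertices of a finite graph, let $\partial A$ be the set of its neighbors outside $A$. The graph is an {\bf $\vare$-expander} if $|\partial A|\ge\vare|A|$ whenever $A$ contains at most half of the vertices. The Cayley graph $Cay(G;S)$ joins each $x\in G$ to $s^{\pm1}x$ for $s\in S$.

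We give a short and elementary proof of the following theorem.

\begin{thm}[Lubotzky \cite{L}]\label{main}
There are constants $k\in\mathbb N$ and $\vare>0$ with the following property. Every finite simple group $G$ of Lie type, other than a Suzuki group, is generated by a set $S$ of at most $k$ elements such that $Cay(G;S)$ is an $\vare$-expander.
\end{thm}

A family of groups with this property is called a family of {\bf uniform expanders}. (To have exactly $k$ generators, add or repeat some.)

Theorem \ref{main} was announced in \cite{KLN}, and its proof in \cite{L} has three parts. The groups $SL_2(q)$ are treated with Selberg's $3/16$ theorem and Drinfeld's proof of the Ramanujan conjecture, the latter through the Ramanujan graphs of \cite{LSV}. Groups of bounded rank are shown to be bounded products of copies of $SL_2$, by model theory or by the case analysis of \cite{LNS}. Large rank rests on Kassabov's theorem on $SL_n(q)$ \cite{K1} and Nikolov's factorization of the classical groups \cite{N}. Each part now has an alternative. In bounded rank one can use \cite{BGGT}, which depends on the Bourgain--Gamburd method and the product theorem for approximate groups. In large rank, \cite{K1} can be replaced by property $(T)$ for noncommutative universal lattices \cite{EJ}. The recent extension to direct powers \cite{LS} still relies on Selberg's theorem and on \cite{LSV,LNS,EJ,N}.

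We use none of these results. Our tools are Schur's lemma, the orthogonality relations, the bound on the number of roots of a polynomial, and the textbook structure of groups of Lie type. The crucial case is the same as in \cite{L}:

\begin{thm}\label{sl2}
The groups $SL_2(q)$, where $q$ runs over all prime powers, are uniform expanders.
\end{thm}

A spectral gap requires that a nontrivial irreducible representation have \emph{no} almost invariant vectors. We show in \S2 that it suffices to have \emph{few}. If they all lie near a subspace of relative dimension $|G|^{-c}$, then a bounded number of random translates of this subspace have no common nearby unit vector. Hence boundedly many conjugates of the given set form an expanding set. For $SL_2(q)$, a crude trace estimate shows that there are few almost invariant vectors (\S3). The same criterion takes us from $SL_2$ to all groups of bounded rank (\S4). Large rank then follows by linear algebra, since $SL_2(q^n)$ is transitive on the nonzero vectors of $\F_q^{2n}$ (\S5). The price is that our generators are found by averaging and are not explicit. The method also covers the Suzuki groups (Remark \ref{suz}), which were first treated in \cite{BGT}.

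Several ingredients have predecessors. The closest one we know to the criterion of \S2 is the character criterion of Gill, Lifshitz, Pyber and Szab\'o \cite[\S1]{GLPS} for a group to be a product of boundedly many conjugates of given subsets. We apply this kind of averaging to spectral projections. Playing a trace estimate against the minimal degree goes back to Sarnak and Xue \cite{SX}, and counting roots to exclude short relations appears in \cite{GHSSV}. Lemma \ref{torus} is in the spirit of Gluck's character estimates \cite{G}. The use of bounded products follows Shalom \cite{Sh} and \cite[\S2]{L}. The plan of \S5, to obtain almost invariance under a normal subset first, is that of Kassabov's work on alternating groups \cite{K2}. The subgroup $SL_2(q^n)$ of $SL_{2n}(q)$ was proposed for a different argument in \cite{KLN}; see \cite[Remark 3.10]{L}.

\section{Almost invariant vectors and random conjugates}

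In this section $G$ is any finite group. Representations are unitary and finite dimensional, $V^H$ is the space of $H$-fixed vectors in $V$, and $\E$ denotes a uniform average. For $S\subseteq G$ and $v\in V$ put
\[
|v|_S=\max_{s\in S}\|sv-v\|.
\]
We call $S$ a {\bf $(k,\kappa)$-set} of $G$ if $|S|\le k$ and $|v|_S\ge\kappa\|v\|$ for every vector $v$ of every nontrivial irreducible representation of $G$. A family of groups is {\bf uniformly Kazhdan} if, for some fixed $k$ and $\kappa>0$, each member has a $(k,\kappa)$-set. This property passes to quotients. It is not affected by adding finitely many groups to the family, since $G$ is a $(|G|,1)$-set of itself.

The first proposition is standard. By its last part, we only have to show that the families in Theorems \ref{main} and \ref{sl2} are uniformly Kazhdan.

\begin{prop}\label{std}
Let $S$ be a $(k,\kappa)$-set of $G$ and let $v$ be a vector of any representation $V$ of $G$. Then:
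\begin{enumerate}
\item[(i)] $\dist(v,V^G)\le\sqrt k\,\kappa^{-1}|v|_S$;
\item[(ii)] $|v|_G\le2\sqrt k\,\kappa^{-1}|v|_S$;
\item[(iii)] $Cay(G;S)$ is a $\kappa^2/(4k)$-expander, and in particular $S$ generates $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $v=v_0+\sum_{j\ge1}v_j$, with $v_0\in V^G$ and the other $v_j$ in mutually orthogonal nontrivial irreducible subrepresentations. Then
\[
\kappa^2\sum_{j\ge1}\|v_j\|^2\le\sum_{j\ge1}\sum_{s\in S}\|sv_j-v_j\|^2=\sum_{s\in S}\|sv-v\|^2\le k|v|_S^2 .
\]
This is (i), and (ii) follows because $|v|_G\le2\|v-v_0\|$. For (iii), apply (i) to the indicator function $v\in\ell^2(G)$ of a set $A$ with $|A|\le|G|/2$. Here $\dist(v,V^G)^2\ge|A|/2$ and $|v|_S^2\le2|\partial A|$.
\end{proof}

Let $W$ be a subspace of an irreducible representation $V$, and let $P_{gW}$ be the orthogonal projection onto $gW$. The average of these projections commutes with $G$ and has trace $\dim W$. So by Schur's lemma
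\begin{equation}\label{schur}
\E_{g\in G}\,P_{gW}=\frac{\dim W}{\dim V}\,I .
\end{equation}
Iterating this identity gives our main tool.

\begin{prop}\label{key}
Let $S\subseteq G$ and $c,\delta>0$. Suppose that every nontrivial irreducible representation $V$ of $G$ has a subspace $W$ such that
\[
\dim W\le\delta\dim V\qquad\text{and}\qquad |v|_S\ge c\,\dist(v,W)\quad\text{for all }v\in V.
\]
If $r\in\mathbb N$ satisfies $\delta^r|G|\le1/4$, then some union of $r$ conjugates of $S$ is an $(r|S|,\,c/(2r))$-set of $G$.
\end{prop}

\begin{proof}
Choose $g_1,\dots,g_r\in G$ uniformly and independently. For each $V$ put $P_i=P_{g_iW}$ and $R_V=P_r\cdots P_1$. We have
\[
R_V^*R_V=P_1\cdots P_{r-1}P_rP_{r-1}\cdots P_1 .
\]
Averaging over $g_r$, then over $g_{r-1}$, and so on, we get from \eqref{schur}
\[
\E\,\tr(R_V^*R_V)=\Big(\frac{\dim W}{\dim V}\Big)^r\dim V\le\delta^r\dim V .
\]
The sum of these bounds over all $V$, taken up to isomorphism, is at most $\delta^r|G|\le1/4$. So we can fix $g_1,\dots,g_r$ such that $\|R_V\|\le1/2$ for all $V$ at once.

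For a unit vector $v\in V$ we now have
\[
\frac12\le\|v-R_Vv\|=\Big\|\sum_{i=1}^rP_r\cdots P_{i+1}(v-P_iv)\Big\|\le\sum_{i=1}^r\dist(v,g_iW).
\]
Thus $\dist(g_i^{-1}v,W)\ge1/(2r)$ for some $i$, and then
$|v|_{g_iSg_i^{-1}}=|g_i^{-1}v|_S\ge c/(2r)$.
\end{proof}

\section{The groups $SL_2(q)$: Proof of Theorem \ref{sl2}}

We prove the following more precise statement.

\begin{thm}\label{sl2k}
For every sufficiently large prime power $q$, the group $SL_2(q)$ has a $(52,1/65)$-set. Hence the family of all $SL_2(q)$ is uniformly Kazhdan.
\end{thm}

Two preliminary facts are needed. The first is classical.

\begin{lem}\label{char}
If $\chi$ is a nontrivial irreducible character of $SL_2(q)$, then $\chi(1)\ge(q-1)/2$, and $|\chi(g)|\le\sqrt{2q}$ for every nonscalar $g$.
\end{lem}

\begin{proof}
The conjugates of the upper unitriangular subgroup $U\cong\F_q$ generate $SL_2(q)$, so $\chi|_U$ contains a nontrivial character $\psi$ of $U$. Conjugating by diagonal matrices, we see that it contains all the characters $x\mapsto\psi(t^2x)$ with $t\in\F_q^*$. There are at least $(q-1)/2$ of these.

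A matrix commuting with $g$ has the form $a+bg$, and for each $b$ at most two values of $a$ give determinant $1$. So the centralizer of $g$ has order at most $2q$. By the orthogonality relations, this order is at least $|\chi(g)|^2$.
\end{proof}

\begin{lem}\label{words}
Let $q\ge7$ and $m\ge1$. There are $s_{\pm1},\dots,s_{\pm4}\in SL_2(q)$, with $s_{-a}=s_a^{-1}$, such that the proportion of scalar matrices among the $8^{2m}$ products $s_{a_1}\cdots s_{a_{2m}}$ is at most
\[
2^{-m}+\frac{4m}{q-1}.
\]
\end{lem}

\begin{proof}
Take eight distinct lines $L_{\pm1},\dots,L_{\pm4}$ in $\F_q^2$, and let $\pi_a$ be the idempotent matrix with image $L_a$ and kernel $L_{-a}$. For $x\in\F_q^*$ put
\[
s_a(x)=x\pi_a+x^{-1}\pi_{-a}\in SL_2(q),
\]
so that $s_{-a}(x)=s_a(x)^{-1}$. Let $a_1\dots a_j$ be a nonempty reduced word, that is, $a_{i+1}\ne-a_i$ for all $i$. Then $x^js_{a_1}(x)\cdots s_{a_j}(x)$ is a matrix polynomial of degree $2j$ in $x$ with leading coefficient $\pi_{a_1}\cdots\pi_{a_j}$. This coefficient has rank one, because $\pi_a$ is injective on $L_b$ for $b\ne-a$. In particular it is not scalar. So an off-diagonal entry, or the difference of the diagonal entries, is a nonzero polynomial, and the product is scalar for at most $2j$ values of $x$.

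Now read a word of length $2m$ from left to right, reducing as we go. If it reduces to the empty word, exactly $m$ of its letters cause a cancellation. The word is determined by the positions of these letters and the values of the other $m$ letters. The proportion of such words is therefore at most $4^m8^m/8^{2m}=2^{-m}$. Every other word gives a scalar for at most $4m$ values of $x$. Averaging over $x\in\F_q^*$, we find an $x$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl2k}]
Apply Lemma \ref{words} with $m=\lceil\log_2q\rceil$, and let $S=\{s_1,\dots,s_4\}$. Let $V$ be a nontrivial irreducible representation, of dimension $d$ and with character $\chi$. The operator $M=\frac18\sum_as_a$ on $V$ is self-adjoint of norm at most $1$. By the two lemmas,
\[
\tr M^{2m}=\E\,\chi(s_{a_1}\cdots s_{a_{2m}})\le\Big(2^{-m}+\frac{4m}{q-1}\Big)d+\sqrt{2q}=O(q^{-1/2})\,d .
\]
Let $W$ be spanned by the eigenvectors of $M$ with eigenvalue at least $2^{-1/8}$. Each such eigenvalue contributes at least $2^{-m/4}\ge(2q)^{-1/4}$ to $\tr M^{2m}$, and all other contributions are nonnegative. Hence $\dim W\le\delta d$ with $\delta=O(q^{-1/4})$. Moreover, for $v\in V$,
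\[
|v|_S^2\ge\frac18\sum_a\|s_av-v\|^2=2\langle(I-M)v,v\rangle\ge2(1-2^{-1/8})\dist(v,W)^2,
\]
so $|v|_S\ge\frac25\dist(v,W)$. Since $|SL_2(q)|<q^3$, we have $\delta^{13}|SL_2(q)|\le1/4$ for large $q$. Proposition \ref{key}, with $r=13$ and $c=2/5$, completes the proof.
\end{proof}

\begin{remark}\label{suz}
Although Theorem \ref{main} does not require it, the same proof works for $G=Sz(q)$, $q=2^{2n+1}$. We use the following facts from \cite{Su} and \cite[Ch.~XI]{HB}, with $\theta=2^{n+1}$. We have $|G|<q^5$, nonidentity elements have centralizers of order at most $q^2$, and nontrivial irreducible characters have degree at least $\theta(q-1)/2$. Further, $G$ lies in $Sp_4(q)$ for the antidiagonal form, contains $h(x)=\diag(x^{\theta+1},x,x^{-1},x^{-\theta-1})$ for $x\in\F_q^*$, and is $2$-transitive on a set of $q^2+1$ lines which includes $\langle e_1\rangle$ and $\langle e_4\rangle$. In particular, two distinct lines of this set are never perpendicular.

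Choose eight distinct lines $L_a$ from the set. For $a>0$ put $s_{\pm a}(x)=g_ah(x)^{\pm1}g_a^{-1}$, where $g_a\in G$ maps $\langle e_1\rangle,\langle e_4\rangle$ to $L_a,L_{-a}$. The leading coefficient of $s_a(x)$ is the idempotent with image $L_a$ and kernel $L_{-a}^\perp$. So Lemma \ref{words} holds with $4m(\theta+1)$ in place of $4m$. Since $|\chi(g)|\le q=O(q^{-1/2})\chi(1)$ for $g\ne1$, we obtain $\delta=O(q^{-1/4}\log q)$ and can take $r=21$.
\end{remark}

\section{From $SL_2$ to bounded rank}

We refer to \cite{C,MT} for the structure of groups of Lie type. Let $\bG$ be a simple simply connected algebraic group in characteristic $p$, let $F$ be a Steinberg endomorphism, and let $G=\bG^F$. By the rank of $G$ we mean that of $\bG$, and $q$ is the parameter in the usual names $SL_n(q)$, $SU_n(q)$, ${}^2G_2(q)$, etc. Up to finitely many exceptions, these groups are quasisimple and the simple groups of Lie type are the groups $G/Z(G)$.

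We will use twice the following standard fact.
\begin{itemize}
\item[$(*)$] If $G$ is quasisimple, it is generated by the unipotent radicals $Q^+,Q^-$ of any pair of opposite proper parabolic subgroups.
\end{itemize}
Indeed, $G$ is generated by $Q^+$, $Q^-$ and the common Levi subgroup, which normalizes both. So $\langle Q^+,Q^-\rangle$ is normal, and it is not central.

\begin{thm}\label{bdd}
The groups $G=\bG^F$ of rank at most $8$, other than the Suzuki groups, are uniformly Kazhdan.
\end{thm}

The idea is that a copy of $SL_2(q)$ in $G$ has few fixed vectors. In fact, its diagonal subgroup already has few.

\begin{lem}\label{torus}
Let a finite group $G$ be generated by subgroups $Q^+$ and $Q^-$, both normalized by a subgroup $T$. Call $t\in T$ \emph{bad} if it commutes with a nonidentity element of $Q^+$ or $Q^-$, and let $\eta$ be the proportion of bad elements in $T$. Then $\dim V^T\le2\eta\dim V$ for every nontrivial irreducible representation $V$ of $G$.
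\end{lem}

\begin{proof}
Let $Q$ be one of $Q^\pm$, let $\chi$ be the character of $V$, and let $P=\E_{u\in Q}\,u$ be the projection onto $V^Q$. If $t$ is not bad, its $Q$-conjugates are $|Q|$ distinct elements of the coset $tQ$, so they fill this coset. Then $\tr(tP)=\E_{u\in Q}\,\chi(tu)=\chi(t)$, that is, $\tr(t(I-P))=0$. For bad $t$ this trace has absolute value at most $\dim V$. Therefore
\[
\dim V^T-\dim(V^T\cap V^Q)=\E_{t\in T}\tr\big(t(I-P)\big)\le\eta\dim V .
\]
So $V^T\cap V^{Q^+}$ and $V^T\cap V^{Q^-}$ have codimension at most $\eta\dim V$ in $V^T$. Their intersection is $V^G=0$, and the lemma follows.
\end{proof}

\begin{lem}\label{copy}
Let $G$ be as in Theorem \ref{bdd}, with $q$ large. There is a homomorphism $\varphi\colon SL_2(q)\to G$ such that the image $T$ of the diagonal subgroup satisfies the hypotheses of Lemma \ref{torus} with $\eta=O(q^{-1/2})$.
\end{lem}

Before proving this, we deduce the theorem.

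\begin{proof}[Proof of Theorem \ref{bdd}]
There are finitely many groups with $q$ bounded, so assume that $q$ is large. Let $H=\varphi(SL_2(q))$ and let $S$ be the image of the set given by Theorem \ref{sl2k}. For a nontrivial irreducible representation $V$ of $G$ put $W=V^H$. By Proposition \ref{std}(i), applied to $H$, we have $|v|_S\ge c\,\dist(v,W)$ with an absolute constant $c>0$. By Lemmas \ref{torus} and \ref{copy},
\[
\dim W\le\dim V^T=O(q^{-1/2})\dim V .
\]
As $|G|\le q^{248}$, Proposition \ref{key} applies with $r=500$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{copy}]
Fix an $F$-stable maximal torus of $\bG$ inside an $F$-stable Borel subgroup. For a root $\gamma$, let $u_\gamma(x)$ parametrize its root subgroup, and let $\bH_\gamma\cong SL_2$ be generated by the root subgroups of $\pm\gamma$. The endomorphism $F$ permutes the root subgroups, and the resulting permutation of the unit vectors $\gamma/|\gamma|$ extends to an isometry $\tau$. We define $\varphi$ and a nonzero vector $\xi$ fixed by $\tau$. Write $\lambda(t)=\varphi(\diag(t,t^{-1}))$.

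If $G$ is not a Ree group, the highest root $\alpha$ is fixed by $\tau$. Let $\varphi$ identify $SL_2(q)$ with $\bH_\alpha^F$, so that $\lambda(t)=\alpha^\vee(t)$, and put $\xi=\alpha$.

If $G$ is ${}^2G_2(q)$ or ${}^2F_4(q)$, then $F$ interchanges two orthogonal roots $\alpha,\beta$, one long and one short. In $F_4$ take the two end nodes of the diagram. In $G_2$ take $3a+b$ and $a+b$, where $a$ and $b$ are the short and the long simple root. The groups $\bH_\alpha$ and $\bH_\beta$ commute, since $i\alpha+j\beta$ is too long to be a root when $i,j$ are nonzero integers. Hence $\varphi(g)=gF(g)$ is a homomorphism from $\bH_\alpha^{F^2}\cong SL_2(q)$ to $G$. Here $\lambda(t)=\alpha^\vee(t)\beta^\vee(t^\theta)$, where the integer $\theta$ is $\sqrt{pq}$ or $\sqrt{q/p}$. Put $\xi=\alpha/|\alpha|+\beta/|\beta|$.

In both cases let $\bQ^\pm$ be generated by the root subgroups with $\pm(\gamma,\xi)>0$. These are the unipotent radicals of opposite $F$-stable proper parabolic subgroups. The groups $Q^\pm=(\bQ^\pm)^F$ are normalized by $T$, and they generate $G$ by $(*)$. Each element of $\bQ^\pm$ is uniquely a product $\prod u_\gamma(x_\gamma)$ in a fixed order. Conjugation by $\lambda(t)$ multiplies $x_\gamma$ by $t^{n_\gamma}$, where in the two cases
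\[
n_\gamma=\langle\gamma,\alpha^\vee\rangle\qquad\text{and}\qquad n_\gamma=\langle\gamma,\alpha^\vee\rangle+\theta\langle\gamma,\beta^\vee\rangle .
\]
The Cartan integers appearing in $n_\gamma$ have absolute value at most $3$, and they do not all vanish because $(\gamma,\xi)\ne0$. Since $\theta>3$ for large $q$, we get $0<|n_\gamma|=O(\sqrt q)$. If $\lambda(t)$ is bad, then $t^{n_\gamma}=1$ for one of these roots $\gamma$. There are at most $240$ roots, so this happens for $O(\sqrt q)$ of the $q-1$ values of $t$.
\end{proof}

\section{Large rank: Proof of Theorem \ref{main}}

Simple groups of Lie type of rank greater than $8$ are classical. So the next theorem, together with Theorem \ref{bdd} and Proposition \ref{std}(iii), proves Theorem \ref{main}.

\begin{thm}\label{large}
The groups $SL_n(q)$, $SU_n(q)$, $Sp_{2n}(q)$, $\Omega^\pm_{2n}(q)$ and, for $q$ odd, $\Omega_{2n+1}(q)$, of rank greater than $8$, are uniformly Kazhdan.
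\end{thm}

Orthogonal groups of odd dimension with $q$ even are isomorphic to symplectic groups, so they are included.

We first fix notation; see \cite[Ch.~2 and \S4.1]{KL}. Let $G$ be one of these groups. Put $K=\F_{q^2}$ in the unitary case and $K=\F_q$ otherwise. Then $G$ acts faithfully on a $K$-space with a nondegenerate invariant form,
\[
E=X\oplus Y\oplus Z,\qquad X=\langle e_1,\dots,e_\ell\rangle,\quad Y=\langle f_1,\dots,f_\ell\rangle ,
\]
where $X$ and $Y$ are totally singular, $(e_i,f_j)=\delta_{ij}$, $Z=(X\oplus Y)^\perp$, $\dim Z\le2$ and $\ell\ge5$. For $G=SL_\ell(q)$ we take the natural module as $X$, its dual as $Y$, and $Z=0$, with the natural symplectic form on $X\oplus Y$. For the other groups $E$ is the natural module.

In every case $G$ contains $SL(X)$, acting trivially on $Z$ and dually on $Y$ (up to a field automorphism in the unitary case). Put
\[
E_0=\langle e_1,\dots,e_4,f_1,\dots,f_4\rangle\oplus Z,
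\]
and let $G_0$ be the pointwise stabilizer of $E_0^\perp$ in $G$. This is one of the groups $SL_4$, $SU_8$, $SU_9$, $Sp_8$, $\Omega_8^+$, $\Omega_9$, $\Omega_{10}^-$ over $\F_q$, so it is a quotient of a group in Theorem \ref{bdd}. Finally, consider the normal subset
\[
C=\{g\in G:\ \dim(g-1)E\le2\}.
\]
We show that the elements of $C$ are bounded products of elements from nine subgroups already treated, and that no unit vector of a nontrivial irreducible representation is almost invariant under $C$.

\begin{lem}\label{move}
There are subgroups $H_1,\dots,H_8$ of $SL(X)$, each isomorphic to $SL_2$ over a finite field, such that every $g\in C$ satisfies $hgh^{-1}\in G_0$ for some $h\in H_8\cdots H_1$.
\end{lem}

\begin{proof}
If $K'/K$ is an extension of degree $n$, restriction of scalars embeds $SL_2(K')$ in $SL_{2n}(K)$. This subgroup is transitive on nonzero vectors. It is also transitive on nonzero linear functionals, since it preserves the nondegenerate form $\mathrm{Tr}_{K'/K}\det(x,y)$.

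For $1\le i\le4$, let $2n\ge2$ be the largest even number not exceeding $\ell-i+1$. Let $H_{2i-1}$ be such a copy of $SL_2(K')$ acting on the last $2n$ of the vectors $e_i,\dots,e_\ell$, and let $H_{2i}$ be one acting on the first $2n$ of them. Both fix the remaining basis vectors of $X$. Given a vector of $X$, an element of $H_{2i-1}$ makes its last coordinate zero, and an element of $H_{2i}$ then moves it into $\langle e_1,\dots,e_i\rangle$. In the same way, any vector of $Y$ can be moved into $\langle f_1,\dots,f_i\rangle$. Both groups fix $e_j$ and $f_j$ for $j<i$. So, treating one vector for each $i$, we can move any four vectors of $X\cup Y$ into $E_0$ by an element $h\in H_8\cdots H_1$.

Apply this to the $X$- and $Y$-components of two vectors spanning $(g-1)E$. Then $g_0=hgh^{-1}$ satisfies $(g_0-1)E\subseteq E_0$. For $y\in E_0^\perp$ and all $x\in E$ it follows that $(g_0x,y)=(x,y)=(g_0x,g_0y)$. Hence $g_0y=y$, and $g_0\in G_0$.
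\end{proof}

\begin{lem}\label{class}
Every unit vector $v$ of a nontrivial irreducible representation $V$ of $G$ satisfies $|v|_C\ge1/\sqrt2$.
\end{lem}

\begin{proof}
The stabilizers of $\langle e_1\rangle$ and $\langle f_1\rangle$ are opposite parabolic subgroups. Let $Q^+$ and $Q^-$ be their unipotent radicals. For $g\in Q^+$, the map $g-1$ sends the hyperplane $e_1^\perp$ into the line $\langle e_1\rangle$. So $Q^+\subseteq C$, and likewise $Q^-\subseteq C$.

By $(*)$ we have $V^{Q^+}\cap V^{Q^-}=0$. Hence one of the two groups, call it $Q$, satisfies $\dim V^Q\le\frac12\dim V$. By \eqref{schur},
\[
\E_{g\in G}\dist(v,gV^Q)^2=1-\frac{\dim V^Q}{\dim V}\ge\frac12 .
\]
On the other hand, for every $g$ the average of $uv$ over $u\in gQg^{-1}\subseteq C$ lies in $gV^Q$. So $\dist(v,gV^Q)\le|v|_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Theorems \ref{sl2k} and \ref{bdd}, each of the groups $G_0,H_1,\dots,H_8$ has a $(k,\kappa)$-set, with absolute constants $k$ and $\kappa$. Let $S$ be the union of these nine sets, and let $v$ be a unit vector of a nontrivial irreducible representation of $G$. By Proposition \ref{std}(ii), each element of the nine groups moves $v$ by at most $2\sqrt k\,\kappa^{-1}|v|_S$. By Lemma \ref{move}, each element of $C$ is a product of $17$ such elements. The triangle inequality and Lemma \ref{class} give
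\[
\frac1{\sqrt2}\le|v|_C\le34\sqrt k\,\kappa^{-1}|v|_S .
\]
Thus $S$ is a $(9k,\,\kappa/(34\sqrt{2k}))$-set of $G$. This proves Theorem \ref{large}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
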